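\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Esp}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\M}{\mathfrak M}
\newcommand{\m}{\mathfrak m}
\newcommand{\dem}{\noindent{\bf Proof\ }}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{On the large values of sums of dilated fractional parts\\ and the error terms studied by A. Walfisz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\sc Abstract}\end{center}
\begin{quote}
{\footnotesize Let $B_1$ be the first Bernoulli function. We prove that a sum
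$$\sum_{n\le N}\frac{a_n}{n}B_1(x/n),$$
with arbitrary coefficients $|a_n|\le1$, exceeds $(\log\log X)^{1+\eps}$ in modulus for at most $N^{1+\eps}$ positive integers $x\le X$, provided that $X$ is large and $(\log\log X)^{12}\le\log N\le\log X$. Both exponents $1$ are best possible. The proof uses no estimate for individual exponential sums: it combines random sampling of the denominators with Gallagher's larger sieve. As an application, the error terms in the summatory functions of $\sigma(n)$, $\varphi(n)$ and $r_4(n)$ are $O(x\log\log x\,\log\log\log x)$ for all but $\exp((\log X)^{2/3+\eps})$ integers $x\le X$. Up to the triple logarithm, this is the conjectured bound.}
\end{quote}

\begin{center}{\sc Keywords}\end{center}
\begin{quote}
{\footnotesize Fractional part, Large values, Larger sieve, Euler's function, Sum of divisors}
\end{quote}

\tableofcontents

\section{Introduction}

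Given complex numbers $a_n$ of modulus at most $1$, put
$$
U(x)=\sum_{n\le N}\frac{a_n}{n}B_1(x/n),\qquad V(x)=\sum_{n\le N}a_nB_1(x/n),
$$
where $B_1(u)=\{u\}-1/2$ if $u\notin\mathbb Z$, and $B_1(u)=0$ if $u\in\mathbb Z$.

Linear combinations of the functions $x\mapsto\{x/n\}$ are the approximants in Nyman's criterion for the Riemann hypothesis, in the form given by B\'aez-Duarte (cf. \cite{BD}). Their mean square is governed by the autocorrelation function $A(\lambda)=\int_0^\infty\{u\}\{\lambda u\}u^{-2}du$ of \cite{BBLS}. Balazard and Martin \cite{BM} found the points of differentiability of $A$ by means of the series $\sum_nB_1(nx)/n$, whose large values can be read off the continued fraction of $x$. When $nx$ is replaced by $x/n$, continued fractions no longer locate the large values, and it is not even clear how many there can be. The first part of this article (\S\S\ref{s:not}--\ref{s:end}) answers this question for $U$, for arbitrary coefficients and in a very long range of $x$.

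Throughout, we write $L=\log\log X$.

\begin{theo}\label{th1}
Let $0<\eps<1$, $X\ge X_0(\eps)$ and $\exp(L^{12})\le N\le X$. Whatever the coefficients $|a_n|\le1$,

\smallskip
\noindent{\rm i)} there are at most $N^{1+\eps}$ integers $x\in[1,X]$ with $|U(x)|>L^{1+\eps}$;

\smallskip
\noindent{\rm ii)} there are at most $N^{5L^8}$ integers $x\in[1,X]$ with $|U(x)|>CL\log L$, where $C$ is an absolute constant.
\end{theo}

The trivial bound for $|U(x)|$ is of order $\log N$. In i), neither exponent $1$ can be lowered (cf. \S\ref{s:opt}). For the unweighted sums we have the following companion.

\begin{theo}\label{th2}
Let $0<\eps<1$, $X\ge X_0(\eps)$ and $\exp(L^{48/\eps})\le N\le X$. Whatever the coefficients $|a_n|\le1$, there are at most $N^{1+\eps}$ integers $x\in[1,X]$ with
$$|V(x)|>N(\log N)^{-1+\eps}.$$
\end{theo}

Both theorems remain true, with the same proofs, if $B_1(u)$ is replaced by $e(u)=e^{2\pi iu}$.

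The classical way to bound a number of large values independently of the length of the range is the method of Hal\'asz and Montgomery (cf. \cite{Mo1}). It requires cancellation in $\sum_{n\le N}e(v/n)$ for $v$ as large as $X$, which Vinogradov's method supplies when $\log N\ge(\log X)^{2/3+\eps}$. Mean value arguments apply to shorter sums, but leave a number of exceptions which is a power of $X$. In Theorems \ref{th1} and \ref{th2}, the power of $\log X$ in Vinogradov's condition is replaced by a power of $\log\log X$.

\smallskip

We obtain these theorems by showing that $|U|$ and $|V|$ have small mean value on \emph{every} sufficiently large set of integers, and by applying this to the set of large values itself. For instance, Theorem \ref{th1} ii) follows from the next statement.

\begin{prop}\label{p:mean}
Let $X$ be large and $\exp(L^{12})\le N\le X$. If $\cS$ is any set of at least $N^{5L^8}$ integers of $[1,X]$, then
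$$\frac1{|\cS|}\sum_{x\in\cS}|U(x)|\ll L\log L.$$
\end{prop}

The principle is as follows. Write $n=pd$, with $p$ a large prime. The sum over $d$ is the expectation of a much sparser random sum, in which all the $d$ divide one integer $b$ of moderate size. Once the class of $x$ modulo $b$ is fixed, this sparse sum depends only on the class of $x$ modulo $p$, and it is large for very few classes. But a large set of integers of $[1,X]$ cannot concentrate on very few classes modulo most primes, because the difference of two of its elements has few prime factors.

The ingredients are old. The last remark is Gallagher's larger sieve \cite{Ga}. Replacing a sum by a random sparse one is Maurey's empirical method (cf. \cite{Pi}), and running through all possible values of the unknowns on a small sample is the exhaustive sampling of Arora, Karger and Karpinski \cite{AKK}. Our count of vanishing sums of reciprocals in \S\ref{s:first} rests on an observation used by Karatsuba for short Kloosterman sums (cf. \cite{Ka}). Our contribution is the way they are combined in Proposition \ref{p:main}, and the constructions of \S\ref{s:two}.

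\medskip

The second part (\S\S\ref{s:link}--\ref{s:concl}) concerns the best known instances of $U$, namely $a_n=1$ and $a_n=\mu(n)$. They control the three remainders
\begin{gather*}
R_\sigma(x)=\sum_{n\le x}\sigma(n)-\frac{\pi^2}{12}x^2,\qquad
R_\varphi(x)=\sum_{n\le x}\varphi(n)-\frac{3}{\pi^2}x^2,\\
R_4(x)=\sum_{n\le x}r_4(n)-\frac{\pi^2}{2}x^2,
\end{gather*}
where $\sigma(n)$ is the sum of the divisors of $n$, $\varphi$ is Euler's function, and $r_4(n)$ is the number of representations of $n$ as a sum of four squares.

Walfisz \cite{Wa} proved in 1963 that $R_\sigma(x)$ and $R_4(x)$ are $\ll x(\log x)^{2/3}$. For $R_\varphi$ he needed an extra factor $(\log\log x)^{4/3}$, which Liu \cite{Liu} reduced to $(\log\log x)^{1/3}$. These are the best published bounds that we know. The expected bound is $O(x\log\log x)$; for $R_\varphi$ this was conjectured by Montgomery \cite{Mo2}. We come within a triple logarithm of it, outside a set which is far smaller than any power of $X$.

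\begin{theo}\label{th3}
There is an absolute constant $C$ with the following property. If $\eps>0$ and $X\ge X_0(\eps)$, then
$$
|R_\sigma(x)|+|R_\varphi(x)|+|R_4(x)|\le C\,x\log\log x\,\log\log\log x
$$
for all integers $x\in[16,X]$, with at most $\exp\big((\log X)^{2/3+\eps}\big)$ exceptions.
\end{theo}

The exponent of $\log\log x$ is optimal here (cf. \S\ref{s:concl}). Theorem \ref{th3} falls short of the conjectures in two respects: we do not remove the factor $\log\log\log x$, and we do not show that the exceptional set is finite. For general coefficients, exceptions are unavoidable.

\medskip

The article is arranged as follows.

\emph{First part: large values of $U$ and $V$.} In \S\ref{s:not} we fix the notation and pass from $B_1$ to exponentials. In \S\ref{s:samp} we define samplings and prove the inequality on which everything rests. Two samplings are constructed in \S\ref{s:two}, and Theorems \ref{th1} and \ref{th2} are deduced in \S\ref{s:end}.

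\emph{Second part: the three remainders.} In \S\ref{s:link} we reduce $R_\sigma$ and $R_\varphi$ to short sums $U$. This is the only place where Vinogradov's method is used. Theorem \ref{th3} is proved in \S\ref{s:concl}.

\smallskip

For neighbouring questions, see Lemke Oliver and Soundararajan \cite{LOS} on the limiting distribution of $R_\varphi(x)/x$, and Green and Harper \cite{GH} on sets of integers which are badly distributed modulo many primes.

\section{Notation and preliminaries}\label{s:not}

\subsection{Generalities}

The letters $p$ and $q$ denote primes, $\omega(n)$ is the number of distinct prime factors of $n$, and $P^+(n)$ is the largest of them, with $P^+(1)=1$. We write $q\,\|\,n$ if $q\mid n$ and $q^2\nmid n$. The symbol $[\mathcal A]$ is $1$ if the assertion $\mathcal A$ is true, and $0$ otherwise. The \emph{mass} of a set $\cT$ of positive integers is
$$\m(\cT)=\sum_{n\in\cT}\frac1n.$$
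The estimates of Chebyshev and Mertens are used without comment.

From now on $X$ is sufficiently large, in terms of $\eps$ when $\eps$ is present, and $\exp(L^{12})\le N\le X$. Implied constants are absolute unless a subscript indicates otherwise. We put
$$
t=\lceil L\rceil,\quad K=L^8,\quad H=\lceil(\log X)^2\rceil,\quad Y_1=L^{40L},\quad Y_2=\exp(L^3),
$$
so that
\begin{equation}\label{e:param}
K<H<Y_1<Y_2\le N^{1/L^9}\qquad\text{and}\qquad(\log X)^{1/t}\le e.
\end{equation}

Finally, $\cS$ is a non-empty set of integers of $[1,X]$, and $\langle f\rangle=|\cS|^{-1}\sum_{x\in\cS}f(x)$.

\subsection{The function $\M$ and its link with $B_1$}

For a set $\cN$ of integers of $[1,N]$, define
$$
\M(\cN)=\sup\Big\langle\Big|\sum_{n\in\cN}\frac{a_n}{n}e(hx/n)\Big|\Big\rangle,
$$
the supremum being over all integers $1\le h\le H$ and all coefficients $|a_n|\le1$. Clearly $\M$ is increasing, and $\M(\cN\cup\cN')\le\M(\cN)+\M(\cN')$.

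By a theorem of Vaaler (cf. \cite{Va}, Theorem 18), there are numbers $v_h$, with $|v_h|\le1/|h|$, such that
$$
\Big|B_1(u)-\sum_{1\le|h|\le H}v_he(hu)\Big|\le\frac1{2H+2}\sum_{|h|\le H}\Big(1-\frac{|h|}{H+1}\Big)e(hu)\quad(u\in\mathbb R).
$$
Hence, for finite families of complex numbers $c_n$ and real numbers $u_n$,
\begin{equation}\label{e:vaaler}
\Big|\sum_nc_nB_1(u_n)\Big|\le\sum_{1\le|h|\le H}\frac1{|h|}\Big|\sum_nc_ne(hu_n)\Big|+\frac1H\sum_{|h|\le H}\Big|\sum_n|c_n|e(hu_n)\Big|.
\end{equation}

\begin{prop}\label{p:B1}
If $|a_n|\le1$, then
$$\Big\langle\Big|\sum_{n\in\cN}\frac{a_n}nB_1(x/n)\Big|\Big\rangle\ll L\,\M(\cN)+\frac1{\log X}.$$
\end{prop}
\dem Apply \eqref{e:vaaler} and average over $\cS$. Negative values of $h$ are reduced to positive ones by conjugation, and $\log H\ll L$. The term $h=0$ is at most $\m(\cN)/H\ll1/\log X$.\fin

\section{Samplings and the larger sieve}\label{s:samp}

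\subsection{Definition}

Let $\cD$ be a set of integers of $[1,X]$, and let $W\ge1$. A \emph{sampling of $\cD$ with cost $W$} is a random pair $(b,\gamma)$, defined on a finite probability space, such that

\smallskip
$\bullet$ $b$ is a positive integer;

$\bullet$ $\gamma$ is a non-negative function on $\cD$, and $\gamma(d)=0$ unless $d\mid b$;

$\bullet$ for every $d\in\cD$,
\begin{equation}\label{e:samp}
\Esp\big(\gamma(d)\,[b\le dW]\big)\ge\frac1d.
\end{equation}

For $\mathbf d=(d_1,\dots,d_{2t})\in\cD^{2t}$, consider the integer
$$
\Delta(\mathbf d)=d_1\cdots d_{2t}\Big(\frac1{d_1}+\dots+\frac1{d_t}-\frac1{d_{t+1}}-\dots-\frac1{d_{2t}}\Big).
$$
To a sampling we attach the random variables
$$
I_0=\sum_{\Delta(\mathbf d)=0}\gamma(d_1)\cdots\gamma(d_{2t}),\qquad I_1=\Big(\sum_{d\in\cD}\gamma(d)\Big)^{2t},
$$
and the two numbers
$$M_0=(\Esp I_0)^{1/2t},\qquad M_1=(\Esp I_1)^{1/2t}.$$

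\subsection{The fundamental inequality}

\begin{prop}\label{p:main}
Suppose that $\cD$ has a sampling with cost $W$, and that $|\cS|\ge NW$. Let $Y\ge H$, and let $\cT$ be a set of positive integers. If every $n\in\cN$ can be written
$$n=spd\qquad(s\in\cT,\ d\in\cD,\ p>Y,\ p\nmid sd),$$
then
$$\M(\cN)\ll L\,\m(\cT)\big(M_0+M_1Y^{-1/2t}\big).$$
\end{prop}
\dem Fix $h$ and the coefficients $a_n$, and choose one representation $n=spd$ for each $n\in\cN$. Put $a(s,p,d)=a_n$ for the chosen triples, and $a(s,p,d)=0$ for all others.

Fix also $s\in\cT$ and $P=2^iY<N$, where $i\ge0$ is an integer. Until \eqref{e:goal} is proved, $p$ runs over the primes of $(P,2P]$. We give these primes the weights
$$w_p=\frac{\log p}{\Theta},\qquad\text{where }\ \Theta=\sum_p\log p\asymp P.$$
It is enough to prove that
\begin{equation}\label{e:goal}
\sum_pw_p\Big\langle\Big|\sum_{d\in\cD}\frac{a(s,p,d)}de\Big(\frac{hx}{spd}\Big)\Big|\Big\rangle\ll M_0+M_1Y^{-1/2t}.
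\end{equation}
Indeed $1/p\ll w_p/\log P$, and the sum of $1/\log P$ over the values of $P$ is $\ll L$. It then remains to multiply by $1/s$ and to sum over $s$.

\smallskip
\noindent\emph{First step: sampling.} Let $\Omega$ be the event $b\le NW/(sP)$. If $a(s,p,d)\ne0$, then $d\le N/(sP)$, so that $\Esp(\gamma(d)[\Omega])\ge1/d$ by \eqref{e:samp}. We may therefore write
$$\frac{a(s,p,d)}d=c(p,d)\,\Esp\big(\gamma(d)[\Omega]\big),$$
where $c(p,d)$ is not random, $|c(p,d)|\le1$, and $c(p,d)=0$ if $p\mid sd$. The left side of \eqref{e:goal} is then at most
\begin{equation}\label{e:G}
\Esp\Big([\Omega]\sum_pw_p\langle|G_p|\rangle\Big),\qquad\text{where }\ G_p(x)=\sum_{d\in\cD}c(p,d)\gamma(d)e\Big(\frac{hx}{spd}\Big).
\end{equation}

\noindent\emph{Second step: fixing $x$ modulo $sb$.} Consider one outcome belonging to $\Omega$. Divide $\cS$ into its non-empty intersections $\cC$ with the classes modulo $sb$. Their number is at most
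\begin{equation}\label{e:classes}
sb\le NW/P\le|\cS|/P.
\end{equation}
If $p\nmid sd$, we have
$$\frac1{spd}\equiv\frac{\overline{sd}}p+\frac{\overline p}{sd}\pmod1,$$
where a bar denotes an inverse modulo the denominator. When $\gamma(d)\ne0$, the integer $sd$ divides $sb$, so $e(hx\overline p/sd)$ is constant on each $\cC$. Thus, for $x\in\cC$, we have $G_p(x)=g_{\cC,p}(x)$, where
$$
g_{\cC,p}(r)=\sum_{d\in\cD,\ p\nmid sd}\beta_{\cC,p}(d)\,e\big(hr\,\overline{sd}/p\big),\qquad|\beta_{\cC,p}(d)|\le\gamma(d).
$$
Let $\nu_{\cC,p}(r)$ be the number of $x\in\cC$ with $x\equiv r\pmod p$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:CS}
\sum_pw_p\langle|G_p|^t\rangle=\frac1{|\cS|}\sum_\cC\sum_pw_p\sum_{r\bmod p}\nu_{\cC,p}(r)|g_{\cC,p}(r)|^t\le(\Sigma_1\Sigma_2)^{1/2},
\end{equation}
with
\begin{align*}
\Sigma_1&=\frac1{|\cS|}\sum_\cC\frac1{|\cC|}\sum_pw_p\sum_{r\bmod p}\nu_{\cC,p}(r)^2,\\
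\Sigma_2&=\frac1{|\cS|}\sum_\cC|\cC|\sum_pw_p\sum_{r\bmod p}|g_{\cC,p}(r)|^{2t}.
\end{align*}

\noindent\emph{Third step: estimation of $\Sigma_1$.} For every non-zero integer $m$,
\begin{equation}\label{e:few}
\sum_{p\mid m}w_p\le\frac{\log|m|}\Theta.
\end{equation}
The inner sum in $\Sigma_1$ counts the pairs $(x,x')\in\cC^2$ with $p\mid x-x'$. Separating the pairs with $x=x'$, we obtain from \eqref{e:few} and \eqref{e:classes}
\begin{equation}\label{e:S1}
\Sigma_1\le\frac1{|\cS|}\sum_\cC\Big(1+|\cC|\frac{\log X}\Theta\Big)\le\frac1P+\frac{\log X}\Theta\ll\frac{\log X}P.
\end{equation}

\noindent\emph{Fourth step: estimation of $\Sigma_2$.} Since $1\le h\le H<p$, orthogonality gives
$$
\sum_{r\bmod p}|g_{\cC,p}(r)|^{2t}\le p\sum_{\mathbf d\,:\ p\mid\Delta(\mathbf d)}\gamma(d_1)\cdots\gamma(d_{2t}).
$$
The right side does not depend on $\cC$. If $\Delta(\mathbf d)\ne0$, then $\log|\Delta(\mathbf d)|\le\log(2tX^{2t})\le(\log X)^2$. Hence, by \eqref{e:few} again,
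\begin{equation}\label{e:S2}
\Sigma_2\le2P\Big(I_0+\frac{(\log X)^2}\Theta I_1\Big)\ll P\Big(I_0+\frac{(\log X)^2}YI_1\Big).
\end{equation}

\noindent\emph{Conclusion.} The weights $w_p$ have sum $1$. By H\"older's inequality, followed by \eqref{e:CS}, \eqref{e:S1}, \eqref{e:S2} and \eqref{e:param}, we have on $\Omega$
$$
\sum_pw_p\langle|G_p|\rangle\le(\Sigma_1\Sigma_2)^{1/2t}\ll I_0^{1/2t}+I_1^{1/2t}Y^{-1/2t}.
$$
We insert this in \eqref{e:G}. As $\Esp(I_0^{1/2t})\le M_0$ and $\Esp(I_1^{1/2t})\le M_1$, we get \eqref{e:goal}.\fin

\section{Two samplings}\label{s:two}

\subsection{The divisors of a random integer}\label{s:first}

\begin{prop}\label{p:s1}
Let $Y_2\le Z\le X$, and let $j\ge1$ be an integer. Let $\cD$ be the set of squarefree integers $d\le X$ having at least $j$ prime factors, all of them in $(K,Z]$. Then $\cD$ has a sampling with cost $Z^{4K}$ for which
$$M_0\ll L^{-3j},\qquad M_1\ll(\log Z)^2,$$
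uniformly in $j$.
\end{prop}
\dem Select each prime $q\in(K,Z]$ with probability $K/q$, independently, and let $b$ be the product of the selected primes. Put
$$\gamma(d)=2K^{-\omega(d)}[d\mid b]\qquad(d\in\cD).$$

Let $d\in\cD$. The event $d\mid b$ has probability $K^{\omega(d)}/d$, and it is independent of $b'=b/(b,d)$. Moreover
$$\Esp\log b'\le K\sum_{q\le Z}\frac{\log q}q\le2K\log Z,$$
so $\Prob(b'\le Z^{4K})\ge1/2$ by Markov's inequality. This proves \eqref{e:samp} with $W=Z^{4K}$.

Put $\ell=\sum_{K<q\le Z}1/q$, so that $\ell\le\log\log Z\le L$. For $u\ge0$ we have
\begin{equation}\label{e:gen}
\Esp(1+u)^{\omega(b)}=\prod_{K<q\le Z}\Big(1+\frac{Ku}q\Big)\le e^{K\ell u}.
\end{equation}
Now $\sum_d\gamma(d)\le2(1+1/K)^{\omega(b)}$ and $(1+1/K)^{2t}\le1+4t/K$. By \eqref{e:gen}, $\Esp I_1\le2^{2t}e^{4t\ell}$, whence $M_1\le2(\log Z)^2$.

To bound $M_0$, put $w=L^3/K=L^{-5}$. Since $\omega(d)\ge j$ on $\cD$,
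$$\gamma(d)\le2L^{-3j}w^{\omega(d)}[d\mid b].$$
If $\Delta(\mathbf d)=0$, no prime $q$ divides exactly one of the $d_i$, for otherwise the sum of the $\pm1/d_i$ would have $q$-adic valuation $-1$. A $2t$-tuple of divisors of $b$ is determined by choosing, for each $q\mid b$, the set of indices $i$ such that $q\mid d_i$; we have just seen that this set is not a singleton. Consequently
$$
I_0\le(2L^{-3j})^{2t}\big((1+w)^{2t}-2tw\big)^{\omega(b)}\le(2L^{-3j})^{2t}(1+4t^2w^2)^{\omega(b)},
$$
because $2tw\le1$, and $e^v-v\le1+v^2$ for $0\le v\le1$. As $4t^2w^2K\ell\le4t^2/L\le8t$, we deduce from \eqref{e:gen} that $M_0\le2e^4L^{-3j}$.\fin

\begin{prop}\label{p:c1}
Let $Y_2\le Z\le N$, $j\ge1$ and $|\cS|\ge NZ^{4K}$. Suppose that every $n\in\cN$ can be written $n=su$, where $s\in\cT$, $(s,u)=1$, and $u$ is a product of at least $j+1$ distinct primes of $(K,Z]$.

\smallskip
\noindent{\rm i)} If $P^+(u)>Y_2$ for every $n\in\cN$, then $\M(\cN)\ll L\,\m(\cT)\big(L^{-3j}+(\log X)^{-3}\big)$.

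\smallskip
\noindent{\rm ii)} If $P^+(u)>Y_1$ for every $n\in\cN$, then $\M(\cN)\ll L\,\m(\cT)\big(L^{-3j}+L^{-12}\big)$.
\end{prop}
\dem Take $p=P^+(u)$ and $d=u/p$. Assertion i) follows from Propositions \ref{p:main} and \ref{p:s1} with $Y=Y_2$, since
$$(\log Z)^2Y_2^{-1/2t}\le e^{2L-L^2/3}\le(\log X)^{-3}.$$
For ii), it remains to treat the $n$ for which $Y_1<p\le Y_2$. The prime factors of $d$ then lie in $(K,Y_2]$. We apply Proposition \ref{p:s1} with $Y_2$ in place of $Z$, and Proposition \ref{p:main} with $Y=Y_1$. The result follows from $(\log Y_2)^2Y_1^{-1/2t}=L^{6-20L/t}\le L^{-12}$.\fin

\subsection{Products of a fixed number of large primes}

Let $0<\eps<1$ and $\eta=\eps/2$. Put
$$Z_1=N^{1/L^9},\qquad Z_2=N^{1/L^\eta},\qquad J=\lceil68/\eta\rceil.$$
The sampling of \S\ref{s:first} is cheap enough for Theorem \ref{th1} i) when $Z=Z_1$, since
\begin{equation}\label{e:cost}
Z_1^{4K}=N^{4/L}\le N^\eps.
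\end{equation}
Between $Z_1$ and $Z_2$ we can afford only a few primes. We compensate by forming many products of them.

\begin{prop}\label{p:s2}
The set $\cD$ of products of $J$ primes of $(Z_1,Z_2]$ has a sampling with cost $N^\eps$ for which
$$M_0\ll_\eps L^{-16},\qquad M_1\ll_\eps(\log L)^J.$$
\end{prop}
\dem Put $k=\lceil L^{\eta/2}\rceil$ and $\ell=\sum_{Z_1<q\le Z_2}1/q$, so that $1\le\ell\le9\log L$. Let $q_{i,\kappa}$, for $1\le i\le J$ and $1\le\kappa\le k$, be independent random primes, each equal to $q\in(Z_1,Z_2]$ with probability $1/(\ell q)$. Let $b$ be their product. Then $b\le Z_2^{Jk}\le N^\eps$; likewise, the elements of $\cD$ are at most $X$.

For $\boldsymbol\kappa\in\{1,\dots,k\}^J$, write $d(\boldsymbol\kappa)=q_{1,\kappa_1}\cdots q_{J,\kappa_J}$, and put
$$\gamma(d)=(\ell/k)^J\sum_{\boldsymbol\kappa}[d(\boldsymbol\kappa)=d].$$
For $d\in\cD$ we have $\Prob(d(\boldsymbol\kappa)=d)\ge1/(\ell^Jd)$, and \eqref{e:samp} follows. Moreover $\sum_d\gamma(d)=\ell^J$, so $M_1=\ell^J$.

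Let $\boldsymbol\kappa^1,\dots,\boldsymbol\kappa^{2t}$ be uniformly distributed in $\{1,\dots,k\}^J$, independent of one another and of the $q_{i,\kappa}$. Then
$$\Esp I_0=\ell^{2tJ}\,\Prob\big(F\big((1/q_{i,\kappa})_{i,\kappa}\big)=0\big),$$
where $F$ is the random polynomial
$$
F\big((T_{i,\kappa})_{i,\kappa}\big)=\sum_{r=1}^t\prod_{i=1}^JT_{i,\kappa^r_i}-\sum_{r=t+1}^{2t}\prod_{i=1}^JT_{i,\kappa^r_i}.
$$
Distinct multi-indices give distinct monomials. So $F$ is the zero polynomial only if $\boldsymbol\kappa^{t+1},\dots,\boldsymbol\kappa^{2t}$ is a permutation of $\boldsymbol\kappa^1,\dots,\boldsymbol\kappa^t$, and this has probability at most $(t/k^J)^t$.

Otherwise we use the Schwartz--Zippel lemma in the following form: a non-zero polynomial of degree $J$, evaluated at independent random variables whose atoms have probability at most $\rho$, vanishes with probability at most $J\rho$. (The proof is by induction on the number of variables, as in \cite{Sc}. If the degree in the first variable is $m$, its leading coefficient vanishes with probability at most $(J-m)\rho$; when it does not vanish, there are at most $m$ roots.) Here we may take $\rho=1/Z_1\le1/Y_2$. Since $k^J\ge L^{34}$, we conclude that
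$$M_0\le\ell^J\big((t/k^J)^{1/2}+(J/Y_2)^{1/2t}\big)\ll_\eps L^{-16}.$$
\fin

\begin{prop}\label{p:c2}
Let $|\cS|\ge N^{1+\eps}$. Suppose that every $n\in\cN$ can be written $n=su$, where $s\in\cT$, $(s,u)=1$, and $u$ is a product of $J+1$ distinct primes of $(Z_1,Z_2]$. Then
$$\M(\cN)\ll_\eps L^{-15}\,\m(\cT).$$
\end{prop}
\dem Apply Propositions \ref{p:main} and \ref{p:s2} with $p=P^+(u)$, $d=u/p$ and $Y=Y_2$.\fin

\section{Large values of $U$ and $V$, and end of the proofs of Theorems \ref{th1} and \ref{th2}}\label{s:end}

We shall use twice the following remark. The squarefree integers $u\le N$ with no prime factor $\le K$, which either are prime or satisfy $P^+(u)\le Y_1$, form a set of mass at most
\begin{equation}\label{e:poor}
\sum_{q\le N}\frac1q+\prod_{K<q\le Y_1}\Big(1+\frac1q\Big)\ll L+\frac{\log Y_1}{\log K}\ll L.
\end{equation}

\subsection{Proof of Proposition \ref{p:mean} and of Theorem \ref{th1} ii)}

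Write each $n\le N$ as $n=su$, where $u$ is the product of the primes $q>K$ such that $q\,\|\,n$. The possible values of $s$ form a set $\cT$ with
\begin{equation}\label{e:tiny}
\m(\cT)\le\prod_{q\le K}\Big(1-\frac1q\Big)^{-1}\prod_{q>K}\Big(1+\frac1{q(q-1)}\Big)\ll\log L.
\end{equation}
Let $\cN$ be the set of $n\le N$ for which $\omega(u)\ge2$ and $P^+(u)>Y_1$. As $|\cS|\ge N^{5K}\ge N^{1+4K}$, Proposition \ref{p:c1} ii), with $Z=N$ and $j=1$, gives $\M(\cN)\ll L^{-2}\log L$. By Proposition \ref{p:B1}, the contribution of $\cN$ to $\langle|U|\rangle$ is $O(1)$. By \eqref{e:poor} and \eqref{e:tiny}, the other integers $n\le N$ have mass $\ll L\log L$, and we bound their contribution trivially. This proves Proposition \ref{p:mean}.

Let $C$ be the constant implied in that proposition. If the set of $x$ with $|U(x)|>CL\log L$ had more than $N^{5L^8}$ elements, taking it as $\cS$ would give a contradiction.\fin

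\subsection{Proof of Theorem \ref{th1} i)}\label{s:pf1}

Suppose that $|\cS|\ge N^{1+\eps}$. Write each $n\le N$ as $n=n_0n_1n_2$, where
$$
n_1=\prod_{\substack{q\,\|\,n\\K<q\le Z_1}}q,\qquad n_2=\prod_{\substack{q\,\|\,n\\Z_1<q\le Z_2}}q.
$$
The three factors are pairwise coprime. We record the masses of the sets in which they lie.

\smallskip
$\bullet$ The values of $n_0$ have mass $\ll L^\eta\log L$. This follows from \eqref{e:tiny} and from $\prod_{Z_2<q\le N}(1+1/q)\ll L^\eta$.

$\bullet$ The values of $n_2$ have mass $\ll\log Z_2/\log Z_1=L^{9-\eta}$. Those with $\omega(n_2)\le J$ have mass $\ll_\eps(\log L)^J$.

$\bullet$ The values of $n_1$ with $\omega(n_1)\le4$ or $P^+(n_1)\le Y_1$ have mass $\ll L^4$.

\smallskip
\noindent In particular, the values of $n_0n_2$ have mass $\ll L^{10}$. We now distinguish four sets of integers $n\le N$.

\smallskip
\noindent\emph{The set $\cN_1$: $\omega(n_1)\ge5$ and $P^+(n_1)>Y_1$.} By \eqref{e:cost}, we may apply Proposition \ref{p:c1} ii) with $Z=Z_1$, $j=4$, $u=n_1$ and $s=n_0n_2$. This gives
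$$\M(\cN_1)\ll L\cdot L^{10}\cdot L^{-12}=1/L.$$

\noindent\emph{The set $\cN_2$: $n\notin\cN_1$ and $\omega(n_2)>J$.} Let $u$ be the product of the $J+1$ smallest prime factors of $n_2$, and $s=n_0n_1(n_2/u)$. The values of $s$ have mass $\ll L^{14}$, so Proposition \ref{p:c2} gives
$$\M(\cN_2)\ll_\eps1/L.$$

\noindent\emph{The set $\cN_3$: $\omega(n_2)\le J$, $\omega(n_1)\ge2$ and $P^+(n_1)>Y_1$.} The values of $s=n_0n_2$ now have mass $\ll_\eps L^\eta(\log L)^{J+1}\ll_\eps L$. Proposition \ref{p:c1} ii), with $Z=Z_1$, $j=1$ and $u=n_1$, gives
$$\M(\cN_3)\ll_\eps L\cdot L\cdot L^{-3}=1/L.$$

\noindent\emph{The set $\cN_4$ of the remaining integers.} Here $\omega(n_2)\le J$, and $n_1$ is one of the integers counted in \eqref{e:poor}. Hence
$$\m(\cN_4)\ll_\eps L^{1+\eta}(\log L)^{J+1}.$$

We apply Proposition \ref{p:B1} to $\cN_1\cup\cN_2\cup\cN_3$, and the trivial bound to $\cN_4$. This yields
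$$\langle|U|\rangle\ll_\eps L^{1+\eta}(\log L)^{J+1}.$$
Since $\eta=\eps/2$, we have $\langle|U|\rangle\le L^{1+\eps}$ for $X\ge X_0(\eps)$. The set of $x$ with $|U(x)|>L^{1+\eps}$ therefore has fewer than $N^{1+\eps}$ elements.\fin

\subsection{Proof of Theorem \ref{th2}}

Suppose again that $|\cS|\ge N^{1+\eps}$, and keep the notation of \S\ref{s:pf1}. Let $\omega^*(n)$ be the number of primes $q\in(Y_2,Z_1]$ such that $q\,\|\,n$. Put
$$j=\Big\lceil\frac{\log\log N}{\log L}\Big\rceil,\qquad\cN=\{n\le N:\ \omega^*(n)>j\}.$$
Proposition \ref{p:c1} i), with $Z=Z_1$, $u=n_1$ and $s=n_0n_2$, gives $\M(\cN)\ll L^{11}(\log N)^{-3}$. We apply Proposition \ref{p:B1} to the coefficients $a_nn/N$. As $L^{12}\le\log N$, we obtain
\begin{equation}\label{e:V1}
\Big\langle\Big|\sum_{n\in\cN}a_nB_1(x/n)\Big|\Big\rangle\ll\frac N{\log N}.
\end{equation}

It remains to count the other integers. Every multiplicative function $f$ with values in $[0,1]$ satisfies
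$$\sum_{n\le N}f(n)\ll N\exp\Big(-\sum_{q\le N}\frac{1-f(q)}q\Big)$$
(cf. \cite{HT}, Theorem 01). We take $f(n)=z^{\omega^*(n)}$ with $z=\eps/4$. Since
$$\sum_{Y_2<q\le Z_1}\frac1q=\log\log N-12\log L+O(1),$$
we find
\begin{equation}\label{e:V2}
\sum_{n\le N}[\omega^*(n)\le j]\le z^{-j}\sum_{n\le N}f(n)\ll z^{-j}L^{12}N(\log N)^{z-1}.
\end{equation}
By hypothesis $L^{12}\le(\log N)^{\eps/4}$. Also $j\le2\log\log N/\log L$, so that $z^{-j}\le(\log N)^{\eps/4}$ for $X\ge X_0(\eps)$. By \eqref{e:V1} and \eqref{e:V2},
$$\langle|V|\rangle\ll N(\log N)^{-1+3\eps/4},$$
and we conclude as before.\fin

\subsection{Optimality of the exponents}\label{s:opt}

First take $a_n=[n\le z]$, where $z=\frac14\log X$. The least common multiple $Q$ of the integers up to $z$ is at most $X^{1/2}$. For each of the $\gg X^{1/2}$ integers $x\le X$ with $x\equiv1\pmod Q$,
$$U(x)=\sum_{2\le n\le z}\frac1n\Big(\frac1n-\frac12\Big)=-\frac L2+O(1).$$
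So, when $N\le X^{1/5}$, the threshold $L^{1+\eps}$ of Theorem \ref{th1} i) cannot be replaced by $L/3$.

Next fix $0<\delta<1$ and take $a_n=[n>N^{1-\delta}]$. For $1\le x\le N^{1-\delta}/4$, all the values $B_1(x/n)$ which occur are at most $-1/4$. Hence $|U(x)|\gg_\delta\log N\ge L^{12}$ and $|V(x)|\gg_\delta N$. So the bound $N^{1+\eps}$ cannot be replaced by $N^{1-2\delta}$ in either theorem.

\section{The remainders $R_\sigma$ and $R_\varphi$ and their link with $U$}\label{s:link}

In this section $0<\eps<1/3$, and $(R,g)$ denotes either $(R_\sigma,1)$ or $(R_\varphi,\mu)$. We take
$$
y=\exp\big((\log X)^{2/3+\eps/3}\big),\qquad N=\exp\big((\log X)^{2/3+2\eps/3}\big),
$$
and we define $U$ with the coefficients $a_n=g(n)[P^+(n)\le y]$. They do not depend on $x$.

\subsection{Sums over large primes}

We use the following consequence of Vinogradov's method (cf. \cite{MRSTT}, Proposition 1.13). Let $\delta>0$ and $B>0$. If $P\ge2$, if $I\subset[P,2P]$ is an interval, and if $4\le v\le\exp((\log P)^{3/2-\delta})$, then
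\begin{equation}\label{e:vino}
\sum_{p\in I}e(v/p)=\int_Ie(v/u)\frac{du}{\log u}+O_{\delta,B}\big(P(\log P)^{-B}\big).
\end{equation}

\begin{prop}\label{p:primes}
If $0<\xi\le X$, and if $I$ is an interval contained in $[y,\xi/(\log X)^2]$, then
$$\sum_{p\in I}\frac{B_1(\xi/p)}p\ll_\eps\frac L{\log X}.$$
\end{prop}
\dem Cut $I$ into $O(\log X)$ intervals $I'\subset[P,2P]$, with $y\le P\le\xi/(\log X)^2$. Let $1\le h\le H$ and $v=h\xi$. Then $P(\log X)^2\le v\le X^2$. Since $(2/3+\eps/3)(3/2-\eps/4)>1$, we may apply \eqref{e:vino} with $\delta=\eps/4$ and $B=3$ to every subinterval of $I'$.

By the second mean value theorem, the integral is $\ll P^2/v\le P(\log X)^{-2}$. The error term is also $\ll_\eps P(\log X)^{-2}$. By partial summation,
$$\sum_{p\in I'}\frac{e(h\xi/p)}p\ll_\eps(\log X)^{-2}.$$
It then follows from \eqref{e:vaaler} that $\sum_{p\in I'}B_1(\xi/p)/p\ll_\eps L(\log X)^{-2}$, and we add up the contributions of the intervals $I'$.\fin

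\subsection{Relation between $R$ and $U$}

\begin{prop}\label{p:link}
For every integer $x$ with $N^2\le x\le X$,
$$R(x)=-xU(x)+O_\eps(xL).$$
\end{prop}
\dem The function $\sigma$, respectively $\varphi$, is the Dirichlet convolution of $g$ and $n\mapsto n$. For $u\ge1$ we have
$$\sum_{m\le u}m=\frac{u^2}2-u\Big(\{u\}-\frac12\Big)+O(1).$$
We take $u=x/n$, multiply by $g(n)$, and sum over $n\le x$. Since $\sum_{n>x}n^{-2}\ll1/x$ and $\sum_{n\mid x}1/n\ll L$, this gives
\begin{equation}\label{e:R}
R(x)=-x\sum_{n\le x}\frac{g(n)}nB_1(x/n)+O(xL).
\end{equation}
Put $x'=x/(\log X)^2$, so that $x'\ge N$. We must show that the terms of the last sum which do not occur in $U(x)$ contribute $O_\eps(L)$.

The integers of $(x',x]$ have mass $O(L)$. The integers $n>N$ with $P^+(n)\le y$ have mass at most
$$
N^{-1/\log y}\prod_{q\le y}\big(1-q^{-1+1/\log y}\big)^{-1}\ll\exp\big(-(\log X)^{\eps/3}\big)(\log y)^{e}\ll_\eps1.
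$$
The integers $n\le x$ divisible by the square of a prime exceeding $y$ have mass $\ll(\log X)/y\ll1$. We may therefore add or remove such integers freely.

We are left with the integers $n=mp\le x'$, where $p>\max(y,P^+(m))$. For these, $g(n)=g(m)g(p)$, and $g(p)$ does not depend on $p$. Their contribution is at most
$$
\sum_{m\le x'}\frac1m\Big|\sum_{\max(y,P^+(m))<p\le x'/m}\frac1pB_1\Big(\frac{x/m}p\Big)\Big|\ll_\eps L,
$$
by Proposition \ref{p:primes} with $\xi=x/m$.\fin

\section{Conclusion of the proof of Theorem \ref{th3}}\label{s:concl}

We may assume $\eps<1/3$, the statement being otherwise trivial. We keep the value of $N$ chosen in \S\ref{s:link}. By Proposition \ref{p:link} and Theorem \ref{th1} ii), applied to each of the two functions $g$, we have for $X\ge X_0(\eps)$
\begin{equation}\label{e:fin}
|R_\sigma(x)|+|R_\varphi(x)|\ll xL\log L
\end{equation}
for all positive integers $x\le X$, with at most $N^2+2N^{5L^8}$ exceptions. The implied constant is absolute, because the term $O_\eps(xL)$ is at most $xL\log L$ when $X$ is large.

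Jacobi's formula $r_4(n)=8\sigma(n)-32\,[4\mid n]\,\sigma(n/4)$ gives
$$R_4(x)=8R_\sigma(x)-32R_\sigma(\lfloor x/4\rfloor)+O(x).$$
So we may add $|R_4(x)|$ to the left side of \eqref{e:fin}, at the price of multiplying the number of exceptions by $5$. We also discard the integers $x<N$. For the others, $\log\log x\ge2L/3$, and hence $L\log L\ll\log\log x\,\log\log\log x$. The total number of integers set aside is at most
$$N+5N^2+10N^{5L^8}\le\exp\big((\log X)^{2/3+\eps}\big),$$
and Theorem \ref{th3} is proved.\fin

Let us finally check that the exponent of $\log\log x$ cannot be lowered. Let $Q$ be the product of the odd primes up to $\frac14\log X$. There are $\gg X^{1/2}$ odd multiples $n$ of $Q$ in $[X/2,X]$, and each satisfies $r_4(n)=8\sigma(n)\gg XL$. Since $R_\sigma(n)-R_\sigma(n-1)=\sigma(n)+O(X)$, there are $\gg X^{1/2}$ integers $x\le X$ with $|R_\sigma(x)|\gg x\log\log x$. The same argument applies to $R_4$.

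\end{document}
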